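\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\sepgon}{sepgon}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{An elementary construction of real curves with prescribed
separating gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A morphism from a real curve to $\mathbb{P}^1$ is separating if only
real points lie over real points, and the least degree of such a
morphism is the separating gonality of the curve. For a separating
curve of genus $g\geq 2$ with $s$ real components this number is at
least $\max\{2,s\}$ and, by a theorem of Gabard, at most $(g+s+1)/2$.
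Coppens showed, by counting moduli and degenerating to nodal curves,
that every integer in this range is attained. We give a short proof
of his theorem. The curves are constructed explicitly, and their
separating gonality is found from the argument principle.
\end{abstract}

\begin{subject}
14H51; 14P25; 30F50
\end{subject}

\begin{keywords}
real curve, separating gonality, bordered Riemann surface, involution
\end{keywords}

\section{Introduction}

Let $X$ be a real curve of genus $g$; all curves in this paper are
smooth, projective and geometrically irreducible. The real locus
$X(\mathbb{R})$ consists of $s=s(X)$ disjoint circles on the Riemann
surface $X(\mathbb{C})$. When these circles disconnect
$X(\mathbb{C})$, the curve is called \emph{separating}. This forces
$1\leq s\leq g+1$ and $s\equiv g+1 \pmod 2$.

A morphism $f:X\rightarrow\mathbb{P}^1$ over $\mathbb{R}$ is called
\emph{separating} if
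$f^{-1}(\mathbb{P}^1(\mathbb{R}))=X(\mathbb{R})$. Only separating
curves can have such morphisms. Ahlfors \cite{Ahlfors} showed that
every separating curve has one of degree at most $g+1$, and Gabard
\cite{Gabard} lowered this bound to $(g+s+1)/2$. The question whether
Gabard's bound can be improved led Coppens \cite{Coppens} to the
following invariant.

\begin{definition}
For a separating real curve $X$, the smallest of the degrees of all
separating morphisms $X\rightarrow\mathbb{P}^1$ is called the
\emph{separating gonality} $\sepgon(X)$.
\end{definition}

A separating morphism maps each real component onto
$\mathbb{P}^1(\mathbb{R})$, so $\sepgon(X)\geq\max\{2,s\}$ when
$g>0$. The main theorem of \cite{Coppens}, which we reprove here,
says that there are no further restrictions.

\begin{theorem}[Coppens]\label{main}
Suppose that the integers $g\geq 2$, $s$ and $k$ satisfy
\[
1\leq s\leq g+1,\qquad s\equiv g+1 \pmod 2,\qquad
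\max\{2,s\}\leq k\leq \frac{g+s+1}{2}.
\]
Then some separating real curve of genus $g$ with $s$ real components
has separating gonality exactly $k$.
\end{theorem}

The difficulty is to exclude separating morphisms of degree less than
$k$. In \cite{Coppens} this is done first for $s=1$, by combining an
existence theorem from \cite{CH} with a dimension count for curves
carrying two pencils. (That step also controls the complex gonality,
which is not part of Theorem \ref{main} and is not considered here.)
The other cases are obtained by smoothing curves with isolated real
nodes and following hyperplane sections in a degenerating family of
canonical curves. A later construction for $s=g-1$ and $k=g$ in
\cite{Coppens2} also uses degeneration.

Our proof treats all cases together and needs no moduli, linear
systems or limits. We build one half of $X(\mathbb{C})$ as a
$k$-sheeted covering of the disc $|t|\leq 2$. Over the annulus
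$1/2\leq|t|\leq 2$ the covering has an involution $\iota$ with $2k$
fixed points. A separating morphism of degree $d$ gives a function
$\varphi$ for which $\varphi-\varphi\circ\iota$ has exactly $2d$
zeros over the annulus. The fixed points are among these zeros, so
$d\geq k$. The argument puts no condition on the covering over
$|t|<1/2$, and we use that part to adjust the genus.

Two ingredients are borrowed. Counting the zeros of
$\varphi-\varphi\circ\iota$ is the classical way to bound the number
of fixed points of an automorphism of a closed Riemann surface (see
\cite[Section V.1]{FK}). Here it is applied to an involution defined
on only a part of the surface, with Rouch\'e's argument replacing the
count of poles. The crosswise gluing of sheets that we use goes back
to Riemann, and it plays the role that the smoothing of nodes has in
\cite{Coppens} and \cite{CH}.

\section{Notations and preliminaries}

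A \emph{bordered surface} is a compact Riemann surface $W$, possibly
disconnected, each component of which has non-empty boundary. We give
$\partial W$ the boundary orientation, and holomorphic functions on
$W$ are understood to be holomorphic up to the boundary. If $C$ is a
union of components of $\partial W$ and $\varphi$ is a holomorphic
function without zeros on $C$, we write
\[
w(\varphi,C)=\frac{1}{2\pi i}\int_C\frac{d\varphi}{\varphi}
\]
for its winding number along $C$. By the argument principle,
$w(\varphi,\partial W)$ is the number of zeros of $\varphi$ on $W$,
counted with multiplicity. A holomorphic function $\varphi$ is a
\emph{circle map} if $|\varphi|=1$ on $\partial W$ and $|\varphi|<1$
elsewhere. Its \emph{degree} is $w(\varphi,\partial W)$.

Suppose that $W$ is connected. Gluing $W$ to its mirror image along
$\partial W$ gives a closed Riemann surface with an antiholomorphic
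involution, that is, a real curve $X$. It is called the \emph{double}
of $W$ (see e.g. \cite{AG}). We have $X(\mathbb{R})=\partial W$, so
$X$ is separating. Since $\chi(X(\mathbb{C}))=2\chi(W)$, the genus of
$X$ is $1-\chi(W)$. The following translation is standard.

\begin{lemma}\label{double}
If $X$ is the double of $W$, then $\sepgon(X)$ is the least degree of
a circle map on $W$.
\end{lemma}

\begin{proof}
Put $\mu(z)=(z-i)/(z+i)$. A separating morphism $f$ sends the
interior of $W$ into one of the two open half-planes, and the
interior of the mirror image into the other. After replacing $f$ by
$-f$ if necessary, $\mu\circ f$ is therefore a circle map on $W$. Its
zeros form the whole fiber $f^{-1}(i)$, so its degree is $\deg f$.
Conversely, if $\varphi$ is a circle map, then $\mu^{-1}\circ\varphi$
extends by Schwarz reflection to a separating morphism of the same
degree.
\end{proof}

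The lower bound for the separating gonality comes from the next
lemma.

\begin{lemma}\label{key}
Let $A$ be a bordered surface with a holomorphic involution $\iota$
that has $2k$ fixed points. Suppose that $\partial A=C\sqcup\iota(C)$,
where $C$ is a union of boundary components. If $\varphi$ is
holomorphic on $A$, with $|\varphi|=1$ on $C$ and $|\varphi|<1$ on
$\iota(C)$, then $w(\varphi,C)\geq k$.
\end{lemma}

\begin{proof}
Put $\psi=\varphi-\varphi\circ\iota$. On $C$ we have
$|\varphi\circ\iota|<|\varphi|$, so $\psi/\varphi$ takes its values
there in the open right half-plane. Hence $\psi$ has no zero on $C$,
and $w(\psi,C)=w(\varphi,C)$. Since $\psi\circ\iota=-\psi$ and
$\iota$ preserves the orientation of $\partial A$, the function
$\psi$ has no zero on $\iota(C)$ either, and
$w(\psi,\iota(C))=w(\psi,C)$. By the argument principle, $\psi$ has
exactly $2w(\varphi,C)$ zeros on $A$. Each of the $2k$ fixed points
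of $\iota$ is one of them.
\end{proof}

\section{Proof of the theorem}

Consider the disc and the annulus
\[
D=\{t\in\mathbb{C}:|t|\leq 2\},\qquad
R=\{t\in\mathbb{C}:1/2\leq|t|\leq 2\}.
\]
We begin with surfaces having a single boundary circle. For $m\geq 1$,
let $V_m$ be the part lying over $D$ of the compact Riemann surface
of the equation
\[
x^m=t+\frac1t .
\]

\begin{lemma}\label{block}
The map $t:V_m\rightarrow D$ has degree $m$. It is totally ramified
over $0$, $i$ and $-i$, and unramified elsewhere. Both $V_m$ and
$\partial V_m$ are connected. On the part of $V_m$ over $R$, the
formula $\iota(x,t)=(x,1/t)$ defines a holomorphic involution with
$2m$ fixed points.
\end{lemma}

\begin{proof}
The function $t+1/t$ has simple zeros at $\pm i$, a simple pole at
$0$, and no other zeros or poles in $D$. This gives the ramification.
Every component of $V_m$ maps onto $D$ and only one point lies over
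$0$, so $V_m$ is connected. As $t$ runs once around $\partial D$, the
value $t+1/t$ winds once around $0$, and $x$ is multiplied by
$e^{2\pi i/m}$. The sheets are thus permuted cyclically, so
$\partial V_m$ is connected. Finally, $t\mapsto 1/t$ preserves both
$R$ and the equation. The fixed points of $\iota$ are the $m$ points
over $t=1$ and the $m$ points over $t=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $k\geq s$, we can write $k=m_1+\cdots+m_s$ with positive
integers $m_j$. The disjoint union
$V=V_{m_1}\sqcup\cdots\sqcup V_{m_s}$ is a $k$-sheeted covering of
$D$ with $s$ boundary circles, and its ramification divisor has
degree $3(k-s)$. Put
\[
n=(s-1)+\Bigl(\frac{g+s+1}{2}-k\Bigr).
\]
By hypothesis $n$ is an integer and $n\geq s-1$.

Choose $n$ disjoint closed segments $I_1,\dots,I_n$ in the real
interval $(0,1/2)$. They contain no branch values, so each $I_j$ has
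$k\geq 2$ disjoint lifts to $V$. For each $j$, cut $V$ along two of
these lifts and glue the edges crosswise. For $j\leq s-1$ take one
lift in the $j$-th component of $V$ and one in the $(j+1)$-th; for
$j\geq s$ take any two lifts. The result is a $k$-sheeted branched
covering $t:W\rightarrow D$, and we give $W$ the complex structure
that makes $t$ holomorphic. This covering agrees with $V$ away from
the segments, and it has one new simple ramification point over each
of their $2n$ endpoints.

The cuts do not disconnect any component of $V$, and the first $s-1$
gluings join these components in a chain. So $W$ is a connected
bordered surface with $s$ boundary circles. By the Riemann--Hurwitz
formula,
\[
\chi(W)=k-3(k-s)-2n=1-g.
\]
Hence the double $X$ of $W$ is a separating real curve of genus $g$
with $s(X)=s$.

The function $t/2$ is a circle map of degree $k$ on $W$. Now let
$\varphi$ be any circle map on $W$, and put $A=t^{-1}(R)\subset W$
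and $C=\partial W$. No cut was made over $R$, so Lemma \ref{block}
gives a holomorphic involution $\iota$ of $A$ with
$2m_1+\cdots+2m_s=2k$ fixed points. The boundary of $A$ consists of
$C$, lying over $|t|=2$, and $\iota(C)$, lying over $|t|=1/2$. We
have $|\varphi|=1$ on $C$, and $|\varphi|<1$ on $\iota(C)$ because
$\iota(C)$ lies in the interior of $W$. By Lemma \ref{key}, the
degree $w(\varphi,C)$ of $\varphi$ is at least $k$. Lemma
\ref{double} now gives $\sepgon(X)=k$.
\end{proof}

\begin{remark}
Lemma \ref{key} can also be applied to each component of $A$
separately. It shows that every separating morphism of $X$ has degree
at least $m_j$ on the $j$-th real component, and $t/2$ attains all
these bounds at once. The vectors formed by the degrees of separating
morphisms on the real components make up the \emph{separating
semigroup} of Kummer and Shaw \cite{KS}. Thus, for $g$ and $s$ as in
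Theorem \ref{main}, every vector $(m_1,\dots,m_s)$ of positive
integers with $2\leq\sum m_j\leq(g+s+1)/2$ is the least element, in
the coordinatewise order, of the separating semigroup of some curve
of genus $g$.
\end{remark}

\end{document}
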